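\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Carl}{\mathscr{C}}
\newcommand{\VCarl}{\mathscr{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TT}{\mathbf{T}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\spt}{spt}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Variational Carleson operators along Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
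We give a short proof that the $r$-variational Carleson operator is bounded on $L^p(\R;X)$ when $X$ is an $r_0$-intermediate UMD space, $r>r_0$, and $r'<p<\infty$.
This contains a theorem of Amenta and Uraltsev.
No form of Carleson's theorem is assumed.
The proof extends the partial Fourier integrals at a point to a half-plane, and compares the restrictions of this extension to a sequence of Lipschitz graphs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex Banach space, and denote the partial Fourier integrals of $f\in\Sch(\R;X)$ by
\[
  \Carl_\xi f(x):=\int_{-\infty}^{\xi}\hat f(\eta)e^{2\pi i\eta x}\,\dd\eta .
\]
The Carleson--Hunt theorem bounds $\sup_\xi|\Carl_\xi f|$ in $L^p$ when $X=\C$, and so gives almost everywhere Fourier inversion on $L^p(\R)$ for $1<p<\infty$.
A finer measure of the convergence is the $r$-variation.
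For a path $u$ in $X$ defined on an interval $J$, put
\[
  \|u\|_{V^r(J)}:=\sup_{\xi_0\le\dots\le\xi_n\text{ in }J}
  \Big(\sum_{j=1}^n\|u(\xi_j)-u(\xi_{j-1})\|_X^r\Big)^{1/r}.
\]
The \emph{$r$-variational Carleson operator} is
\[
  \VCarl^r_*f(x):=\|\xi\mapsto\Carl_\xi f(x)\|_{V^r(\R)}.
\]
Oberlin, Seeger, Tao, Thiele, and Wright \cite{OSTTW} proved that for $X=\C$ it is bounded on $L^p$ when $r>2$ and $r'<p<\infty$.
Amenta and Uraltsev \cite{AU} obtained a version for intermediate UMD spaces (Definition \ref{defn:intermediate}).
The purpose of this article is to give a simple proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
  Suppose that $2\le r_0<r<\infty$ and that $X$ is $r_0$-intermediate UMD.
  Then for $r'<p<\infty$,
  \[
    \|\VCarl^r_*f\|_{L^p(\R)}\lesssim_{p,r,X}\|f\|_{L^p(\R;X)}\qquad\forall f\in\Sch(\R;X).
  \]
\end{thm}

The range in \cite[Theorem 1.1]{AU} is $(r/(r_0-1))'<p<\infty$, which is contained in the range above because $r_0-1\ge1$.
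The estimate passes to all $f\in L^p(\R;X)$ by Fatou's lemma, since each increment $\Carl_\xi f-\Carl_\eta f$ is the convolution of $f$ with a function in $L^{p'}$.

The proof takes place in a half-plane.
Fix $x$ and smooth the cutoff in $\Carl_\xi f(x)$ at frequency scale $\sigma$.
This gives a function $u_x(\xi,\sigma)$ whose boundary values at $\sigma=0$ form the path we want to estimate, and $\sigma\nabla u_x$ is controlled by wave packet coefficients of $f$.
Normalise $f$ and choose a suitable $q<r$.
For most $x$, the points where the coefficients exceed $2^{-k}$ are covered by about $2^{kq}$ cones (Proposition \ref{prop:cover}), and the region covered in the first $k$ steps lies above a Lipschitz graph $h_k$.
The path is a telescoping sum of the functions
\[
  \xi\mapsto u_x(\xi,h_k(\xi))-u_x(\xi,h_{k-1}(\xi)).
\]
Such a function has one piece for each cone.
Along a side of a cone, $u_x$ consists of the dilates of a single multiplier applied to a modulate of $f$, and this shows that each piece has variation about $2^{-k}$ (Proposition \ref{prop:ray}).
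So the $k$-th term has $r$-variation about $2^{-k(1-q/r)}$, which is summable.

Apart from basic complex interpolation, we quote three results: the Hardy--Littlewood maximal theorem, the boundedness of the Hilbert transform on $L^m(\R;X)$, and the scalar variational inequality for averages over intervals.
There are no model sums, outer Lebesgue spaces, $\gamma$-norms, or $R$-bounds.
We need neither a density (mass) selection nor any orthogonality between trees.

Let us compare this with earlier work.
The proof in \cite{AU} dominates a vector-valued wave packet embedding by a scalar one, and then invokes the embedding theorems of \cite{AU-BHT} and \cite{Ur}.
Deng, Lorist, and Veraar \cite{DLV} obtain the range $p>r'$, even with weights, so that range is not new.
They interpolate between the Carleson theorem of Hyt\"onen and Lacey \cite{HL} and the Hilbert-valued variational Carleson theorem, as was done for Walsh series in \cite[\textsection 9]{HLP}.
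That deduction is brief, but each of its two endpoints is a deep theorem with its own time-frequency proof.
The argument below uses neither endpoint, and it includes a proof of the scalar theorem.

The closest work in method is Di Plinio's recent proof of the maximal Carleson theorem in every UMD space \cite{DP}.
It combines a packing estimate for single tiles, a phase-space projection bounded by single tile sizes, and pointwise estimates outside exceptional sets, all applied to discrete model sums.
Our proof has the same three ingredients.
In the Walsh model this scheme is explained by Demeter \cite[\textsection 4]{Dem}, and it goes back in spirit to Carleson \cite{Car}.
Chang, Jiao, Os\k{e}kowski, and Wu \cite{CJOW} use single tile estimates to prove a variational theorem for Walsh series in every UMD space, and announce a trigonometric sequel.
The selection and $TT^*$ arguments of Section \ref{sec:cover} are standard \cite{DT,LT}, and the idea of interpolating a single tile estimate appears in \cite[Proposition 3.8]{AU-Walsh}.
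The function $f_\tau$ of Section \ref{sec:ray} is a phase-space projection in the sense of \cite{FST,MTT}, used as in the good-$\lambda$ arguments of \cite{FS}.
What we add is the treatment of the variation by graphs of increasing slope, which removes the combinatorics of tiles, and the use of the closed formula \eqref{eq:kernel} for the projection.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} states the quoted results and introduces the wave packet coefficients and the function $u_x$.
Section \ref{sec:reduction} derives Theorem \ref{thm:main} from Propositions \ref{prop:cover} and \ref{prop:ray}.
These are proved, independently of each other, in Sections \ref{sec:cover} and \ref{sec:ray}.

\subsection*{Notation}
We write $\langle z\rangle:=(1+z^2)^{1/2}$, so that $\langle y+z\rangle\le\sqrt2\langle y\rangle\langle z\rangle$.
The dilates of a kernel are $\phi_t(z):=t^{-1}\phi(z/t)$.
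The open interval with centre $x$ and radius $t$ is $B_t(x)$, and $3I$ is the concentric triple of $I$.
For a Banach-valued function $g$ we put $\langle g;\varphi\rangle:=\int g\overline\varphi$, we let $\M g$ be the uncentred Hardy--Littlewood maximal function of $\|g\|$, and $\M_sg:=\M(\|g\|^s)^{1/s}$.
Implicit constants depend only on $X$, the exponents, and fixed cutoff functions.

The seminorm $V^r$ is dominated by the total variation, is subadditive when the interval is split at a point, and is lower semicontinuous under pointwise convergence.
We use these facts freely.

\section{Preliminaries}\label{sec:prelim}

\subsection{Intermediate UMD spaces}

A Banach space $Y$ is \emph{UMD} if the Hilbert transform is bounded on $L^m(\R;Y)$ for $1<m<\infty$.
Equivalently, the Fourier multipliers $P_\pm$ with symbols $\1_{\{\pm\eta>0\}}$ are bounded on these spaces.

\begin{defn}\label{defn:intermediate}
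  Let $2\le r_0<\infty$.
  We call $X$ \emph{$r_0$-intermediate UMD} if it is isomorphic to a complex interpolation space $[Y,H]_{2/r_0}$ between a UMD space $Y$ and a Hilbert space $H$.
\end{defn}

If $r_0=2$, then $X$ is isomorphic to a Hilbert space $H=[H,H]_\theta$, and in Theorem \ref{thm:main} we may replace $r_0$ by any number in $(2,r)$.
So from now on
\[
  X=[Y,H]_\theta,\qquad \theta=2/r_0\in(0,1),\qquad r>r_0.
\]

We need two facts about interpolation.
First, it commutes with Bochner spaces \cite[Theorem 2.2.6]{HNVW}: for $1<m,r_1<\infty$,
\begin{equation}\label{eq:bochner}
  \begin{aligned}
  [L^m(\R;Y),L^m(\R;H)]_\theta&=L^m(\R;X),\\
  [L^m(\R;\ell^\infty_n(Y)),L^m(\R;\ell_n^{r_1}(H))]_\theta&=L^m(\R;\ell_n^{r_1/\theta}(X)),
  \end{aligned}
\end{equation}
uniformly in $n$.
In particular $X$ is UMD.
Second, let $\mathcal F$ be Calder\'on's class of analytic functions on the strip $0\le\operatorname{Re}w\le1$ for the couple $(Y,H)$.
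By \cite[Lemma 4.3.2]{BL} there is a probability measure $\mu_\theta$ on $\R$ such that
\begin{equation}\label{eq:calderon}
  \|G(\theta)\|_X\le\Big(\sup_{v\in\R}\|G(iv)\|_Y\Big)^{1-\theta}
  \Big(\int_\R\|G(1+iv)\|_H\,\dd\mu_\theta(v)\Big)^{\theta}\qquad\forall G\in\mathcal F.
\end{equation}

\subsection{Variation of averages}

Let $\Av_tg(x)$ be the mean of $g$ over $B_t(x)$.
The following scalar form of L\'epingle's inequality is due to Bourgain \cite{Bou} for $m=2$, and to Jones, Kaufman, Rosenblatt, and Wierdl \cite{JKRW} in general; see also \cite{CJRW}.

\begin{thm}\label{thm:lepingle}
  If $2<r_1<\infty$ and $1<m<\infty$, then for scalar-valued $g$,
  \[
    \big\|\,\|t\mapsto\Av_tg\|_{V^{r_1}(\R_+)}\big\|_{L^m(\R)}\lesssim\|g\|_{L^m(\R)}.
  \]
\end{thm}

The $X$-valued version below also follows from a theorem of Hong and Ma \cite{HM}, but for our spaces it is quicker to interpolate.

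\begin{lem}\label{lem:averages}
  If $\beta\in\Sch(\R)$ is even and $1<m<\infty$, then
  \[
    \big\|\,\|t\mapsto\beta_t*g\|_{V^{r}(\R_+)}\big\|_{L^m(\R)}
    \lesssim\|z\beta'(z)\|_{L^1(\R)}\|g\|_{L^m(\R;X)}.
  \]
\end{lem}

\begin{proof}
  Since $\beta_t*g=-\int_0^\infty2z\beta'(z)\Av_{zt}g\,\dd z$, it is enough to treat $\Av_t$.
  Put $r_1=\theta r>2$.
  Theorem \ref{thm:lepingle} extends to $H$-valued functions.
  Indeed, let $g=\sum_ig_ie_i$ be a finite sum with orthonormal $e_i$, and let $g^\gamma=\sum_i\gamma_ig_i$ with independent standard complex Gaussians $\gamma_i$.
  Minkowski's inequality gives $\|\Av_tg(x)\|_{V^{r_1}}\lesssim\E\|\Av_tg^\gamma(x)\|_{V^{r_1}}$, while $\E\|g^\gamma\|_{L^m}\lesssim\|g\|_{L^m(\R;H)}$, and such $g$ are dense.

  Now let $0<t_0(x)\le\dots\le t_n(x)$ be measurable.
  The linear map
  \[
    g\mapsto\big(\Av_{t_j(x)}g(x)-\Av_{t_{j-1}(x)}g(x)\big)_{j=1}^n
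  \]
  is bounded from $L^m(\R;H)$ to $L^m(\R;\ell^{r_1}_n(H))$, and from $L^m(\R;Y)$ to $L^m(\R;\ell_n^\infty(Y))$ by the maximal theorem.
  The bounds do not depend on $n$ or the $t_j$.
  Apply \eqref{eq:bochner} and optimise over these choices.
\end{proof}

\subsection{Wave packets and the half-plane extension}

Fix $f\in\Sch(\R;X)$.

\begin{defn}
  A \emph{wave packet at $(x,\xi,t)\in\R^2\times\R_+$} is a continuous function $\varphi\colon\R\to\C$ with
  \[
    \spt\hat\varphi\subset[\xi-1/t,\xi+1/t],\qquad
    |\varphi(z)|\le\frac1t\Big\langle\frac{z-x}{t}\Big\rangle^{-4}.
  \]
  We let $A(x,\xi,t)$ be the supremum of $\|\langle f;\varphi\rangle\|_X$ over all such $\varphi$.
\end{defn}

Since $\int\langle z\rangle^{-4}\,\dd z<2$, a wave packet at $(x,\xi,t)$ satisfies $\|\langle g;\varphi\rangle\|\le2\M g(x)$ for any Banach-valued $g$.
The definition also gives at once
\begin{gather}
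  A(x,\xi,t)\le\min\big(2\M f(x),\,t^{-1}\|f\|_{L^1}\big),\label{eq:A-max}\\
  A(y,\xi,t)\le4\Big\langle\frac{x-y}{t}\Big\rangle^{4}A(x,\xi,t).\label{eq:A-move}
\end{gather}
The function $A$ is continuous, because it is the supremum of the equicontinuous family $\|\int f(x+tz)e^{-2\pi i\xi tz}\overline{\varphi(z)}\,\dd z\|$ indexed by the wave packets $\varphi$ at $(0,0,1)$.
For $\lambda>0$ the set $\{t\ge1,\ A\ge\lambda\}$ is compact: \eqref{eq:A-max} bounds $x$ and $t$ on it, and the estimate $A(x,\xi,t)\le2\int_{\xi-1}^{\xi+1}\|\hat f\|$ bounds $\xi$.

Fix a smooth $\chi\colon\R\to[0,1]$ which vanishes on $(-\infty,-1]$ and satisfies $\chi(v)+\chi(-v)=1$.
Define
\[
  u_x(\xi,\sigma):=\int_\R\chi\Big(\frac{\xi-\eta}{\sigma}\Big)\hat f(\eta)e^{2\pi i\eta x}\,\dd\eta,
  \qquad \xi\in\R,\ \sigma>0.
\]
Then $u_x(\xi,\sigma)\to\Carl_\xi f(x)$ as $\sigma\to0$.
Applying $\sigma\partial_\xi$ or $\sigma\partial_\sigma$ replaces $\chi(v)$ by $\chi'(v)$ or $-v\chi'(v)$, both of which are smooth and supported in $[-1,1]$.
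Hence
\begin{equation}\label{eq:gradient}
  \sigma\|\nabla u_x(\xi,\sigma)\|\lesssim A(x,\xi,1/\sigma).
\end{equation}

\section{Reduction of the main theorem}\label{sec:reduction}

\subsection{Two propositions}

Given $p>r'$, fix $q$ with $\max(r_0,p')<q<r$, and let
\[
  F:=\{x\in\R:\M_{q'}f(x)\le1\},
\]
which is a closed set.
For a point $T=(x_T,\xi_T,t_T)$ write $I_T:=B_{2t_T}(x_T)$.
The first proposition covers the large coefficients by few trees.

\begin{prop}\label{prop:cover}
  For every $\lambda>0$ there is a finite set $\TT\subset\R^2\times\R_+$ with the following properties.
  \begin{enumerate}[\upshape(a)]
  \item If $x\in F$, $t\ge1$, and $A(x,\xi,t)\ge\lambda$, then some $T\in\TT$ satisfies
    \[
      x\in I_T,\qquad t\le t_T,\qquad|\xi-\xi_T|<4/t.
    \]
  \item For each integer $m\ge1$,
    \[
      \int_\R\Big(\sum_{T\in\TT}\1_{I_T}\Big)^m\lesssim_m\lambda^{-qm}\,|\{\M f>\lambda/200\}|.
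    \]
  \end{enumerate}
\end{prop}

The second says that if the coefficients are small on a vertical segment in the half-plane, then $u_x$ typically has small variation along a slanted ray with the same foot.

\begin{prop}\label{prop:ray}
  Let $1<m<\infty$, $\lambda>0$, $\zeta\in\R$, and $8\le|a|\le16$, and let $I$ be a bounded interval.
  There is a measurable function $W\colon I\to[0,\infty]$ with
  \[
    \|W\|_{L^m(I)}\lesssim_m\lambda|I|^{1/m}
  \]
  such that the following holds.
  If $x\in I$ and $0<b\le1$ are such that $A(x,\zeta,1/\sigma)\le\lambda$ for all $\sigma\in(0,b]$, then
  \[
    \|\sigma\mapsto u_x(\zeta+a\sigma,\sigma)\|_{V^r([1/|I|,\,b/40])}\le W(x).
  \]
\end{prop}

The variation over an empty interval is understood to be zero.
In the rest of this section we prove Theorem \ref{thm:main} from these two statements.
Fix $\epsilon>0$ and then an integer $m>1$ such that
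\begin{equation}\label{eq:exponents}
  \epsilon+\frac{q+\epsilon}{r}<1,\qquad \epsilon m>p+q.
\end{equation}

\subsection{The graphs}

For $k\ge0$ put
\[
  \lambda_k:=2^{1-k},\qquad\kappa_k:=\frac{k}{8(k+1)}.
\]
For $k\ge1$ let $\TT_k$ be given by Proposition \ref{prop:cover} with $\lambda=\lambda_k$; we regard these sets as disjoint.
To $T\in\TT_k$ attach the function
\[
  \ell_T(\xi):=\frac1{2t_T}+\kappa_k|\xi-\xi_T|,
\]
whose graph bounds a cone.
The slopes $\kappa_k$ increase strictly.
This prevents a side of a new cone from running alongside an older graph for many scales.

Fix $x\in F$, and let $\TT_k(x):=\{T\in\TT_k:x\in I_T\}$.
Define functions of $\xi\in\R$ by
\[
  h_0:=1,\qquad h_k:=\min\big(h_{k-1},\ \min_{T\in\TT_k(x)}\ell_T\big),
\]
with $h_k=h_{k-1}$ if $\TT_k(x)$ is empty.
Then $0<h_k\le1$, the function $h_k$ is $\kappa_k$-Lipschitz, and
\begin{equation}\label{eq:below}
  A(x,\xi,1/\sigma)\le\lambda_k\qquad\text{whenever }0<\sigma\le h_k(\xi).
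\end{equation}
For $k=0$ this is \eqref{eq:A-max}.
For $k\ge1$, if $\sigma\le1$ and $A(x,\xi,1/\sigma)>\lambda_k$, then Proposition \ref{prop:cover}(a) gives $T\in\TT_k(x)$ with $\ell_T(\xi)<\sigma/2+4\kappa_k\sigma<\sigma$, so $h_k(\xi)<\sigma$.

For every $\xi$ we have $u_x(\xi,h_k(\xi))\to\Carl_\xi f(x)$.
This is clear if $h_k(\xi)\to0$.
If instead $h_k(\xi)$ decreases to a positive limit, then $u_x(\xi,\cdot)$ is constant below that limit, by \eqref{eq:gradient} and \eqref{eq:below}.
Therefore
\begin{equation}\label{eq:telescope}
  \Carl_\xi f(x)=u_x(\xi,1)+\sum_{k\ge1}D_k(\xi),\qquad
  D_k(\xi):=u_x(\xi,h_k(\xi))-u_x(\xi,h_{k-1}(\xi)).
\end{equation}

\subsection{The difference between consecutive graphs}

For $T\in\TT_k$ and each sign, apply Proposition \ref{prop:ray} with
\[
  I=I_T,\qquad\lambda=\lambda_{k-1},\qquad a=\pm\frac1{\kappa_k},\qquad\zeta=\xi_T\mp\frac1{2\kappa_kt_T}.
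\]
These data do not depend on $x$.
Let $W_T$ be the sum of the two resulting functions, so that
\begin{equation}\label{eq:WT}
  \|W_T\|_{L^m(I_T)}\lesssim\lambda_k|I_T|^{1/m}.
\end{equation}

\begin{lem}\label{lem:difference}
  If $x\in F$, $k\ge1$, and $\TT_k(x)\neq\emptyset$, then
  \[
    \|D_k\|_{V^r(\R)}\lesssim(\#\TT_k(x))^{1/r}\Big(k^2\lambda_k+\max_{T\in\TT_k(x)}W_T(x)\Big).
  \]
\end{lem}

\begin{proof}
  Write $h=h_{k-1}$, and for $T\in\TT_k(x)$ let
  \[
    D_T(\xi):=u_x\big(\xi,\min(\ell_T(\xi),h(\xi))\big)-u_x(\xi,h(\xi)).
  \]
  We first show that
  \begin{equation}\label{eq:one-cone}
    \|D_T\|_{V^r(\R)}\lesssim k^2\lambda_k+W_T(x).
  \end{equation}
  We treat $[\xi_T,\infty)$; the other half-line is handled in the same way with the other sign.
  Here $\ell_T(\xi)=\kappa_k(\xi-\zeta)$ with $\zeta=\xi_T-1/(2\kappa_kt_T)$, and $\ell_T-h$ increases strictly to infinity.
  So either $D_T$ vanishes on the whole half-line, or $\ell_T$ crosses $h$ at a unique $\xi^*>\xi_T$ and $D_T$ vanishes on $[\xi^*,\infty)$.
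  In the latter case put $b:=h(\zeta)$.
  From $\kappa_k(\xi^*-\zeta)=h(\xi^*)\le b+\kappa_{k-1}(\xi^*-\zeta)$ we get
  \[
    \xi^*-\xi_T\le\xi^*-\zeta\le8k(k+1)b.
  \]
  Moreover, on $[\xi_T,\xi^*]$ we have $\ell_T\le h$ and $b\le h+\ell_T\le2h$.

  By \eqref{eq:gradient} and \eqref{eq:below}, $\|\nabla u_x\|\lesssim\lambda_k/b$ at all points with $b/40\le\sigma\le h(\xi)$.
  Over $[\xi_T,\xi^*]$, this region contains the graph of $h$ and the part of the graph of $\ell_T$ where $\ell_T\ge b/40$.
  Both curves have length $\lesssim k^2b$, so the total variation of $u_x$ along them is $\lesssim k^2\lambda_k$.
  The rest of the graph of $\ell_T$ lies in the segment
  \[
    \{(\zeta+\sigma/\kappa_k,\sigma):1/|I_T|\le\sigma\le b/40\}.
  \]
  Since $b=h(\zeta)$, the hypothesis of Proposition \ref{prop:ray} holds by \eqref{eq:below}, and the $r$-variation of $u_x$ along this segment is at most $W_T(x)$.
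  This proves \eqref{eq:one-cone}.

  Now order $\TT_k(x)$, and let $\Xi_T$ be the set of $\xi$ for which $T$ is the first minimiser of $\ell_T(\xi)$.
  Any difference $\ell_T-\ell_{T'}$ with $T,T'\in\TT_k(x)$ is monotone, so the sets $\Xi_T$ are intervals.
  They partition $\R$, and $D_k=D_T$ on $\Xi_T$.
  Also $\sup_\xi\|D_T(\xi)\|\le\|D_T\|_{V^r}$, since $D_T$ vanishes for large $|\xi|$.
  Along an increasing sequence of frequencies, fewer than $\#\TT_k(x)$ steps pass from one interval to another, and each of these changes $D_k$ by at most $2\max_T\|D_T\|_{V^r}$.
  The $r$-th powers of the other increments add up to at most $\sum_T\|D_T\|_{V^r}^r$.
  Thus $\|D_k\|_{V^r}\le3(\#\TT_k(x))^{1/r}\max_T\|D_T\|_{V^r}$.
\end{proof}

\subsection{Summation}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Propositions \ref{prop:cover} and \ref{prop:ray}]
  For $k\ge1$ define the exceptional set
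  \[
    E_k:=\Big\{\sum_{T\in\TT_k}\1_{I_T}>\lambda_k^{-q-\epsilon}\Big\}\cup
    \bigcup_{T\in\TT_k}\{x\in I_T:W_T(x)>\lambda_k^{1-\epsilon}\}.
  \]
  Chebyshev's inequality, \eqref{eq:WT}, and Proposition \ref{prop:cover}(b) with exponents $m$ and $1$ give
  \[
    |E_k|\lesssim\lambda_k^{\epsilon m-q}\,|\{\M f>\lambda_k/200\}|.
  \]
  Let $\VCarl f(x):=\|\xi\mapsto\Carl_\xi f(x)\|_{V^r([-1,1])}$.
  For $x\in F$, the term $u_x(\cdot,1)$ in \eqref{eq:telescope} has total variation $\lesssim1$ on $[-1,1]$, by \eqref{eq:A-max} and \eqref{eq:gradient}.
  If moreover $x\notin\bigcup_kE_k$, then Lemma \ref{lem:difference} and \eqref{eq:exponents} yield
  \[
    \VCarl f(x)\lesssim1+\sum_{k\ge1}\lambda_k^{-(q+\epsilon)/r}\big(k^2\lambda_k+\lambda_k^{1-\epsilon}\big)\lesssim1.
  \]
  So there is a constant $C$, independent of $f$, such that for $\alpha=1$
  \[
    |\{\VCarl f>C\alpha\}|\lesssim|\{\M_{q'}f>\alpha\}|+\sum_{k\ge1}\lambda_k^{\epsilon m-q}\,|\{\M f>\alpha\lambda_k/200\}|.
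  \]
  Replacing $f$ by $f/\alpha$ gives this for all $\alpha>0$.
  Integrating against $\alpha^{p-1}\,\dd\alpha$, and using $p>q'$ and \eqref{eq:exponents}, we obtain
  \[
    \|\VCarl f\|_{L^p}^p\lesssim\|\M_{q'}f\|_{L^p}^p+\sum_{k\ge1}\lambda_k^{\epsilon m-q-p}\|\M f\|_{L^p}^p\lesssim\|f\|_{L^p(\R;X)}^p.
  \]
  By dilation, the same bound holds with $[-1,1]$ replaced by any interval $[-L,L]$.
  Let $L\to\infty$ and use monotone convergence.
\end{proof}

\section{Covering the large coefficients}\label{sec:cover}

In this section we prove Proposition \ref{prop:cover}.

\subsection{Selection}

Start with the compact set of points $(x,\xi,t)$ such that $x\in F$, $t\ge1$, and $A(x,\xi,t)\ge\lambda$.
Select a point $T$ of this set with maximal $t_T$, delete the open set
\[
  \{(x,\xi,t):x\in I_T,\ |\xi-\xi_T|<4/t\},
\]
and repeat with what remains.
Distinct selected points with $t_{T'}\le t_T$ satisfy
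\begin{equation}\label{eq:separated}
  |x_T-x_{T'}|\ge2t_T\quad\text{or}\quad|\xi_T-\xi_{T'}|\ge4/t_{T'}.
\end{equation}
They are therefore uniformly separated points of a compact set, and the process stops.
The set $\TT$ of selected points satisfies (a).

The main step towards (b) is the packing estimate
\begin{equation}\label{eq:packing}
  \sum_{T\in\TT:\,I_T\subset J}|I_T|\lesssim\lambda^{-q}|J|\qquad\text{for every bounded interval }J.
\end{equation}
Fix $J$, let $\TT_J:=\{T\in\TT:I_T\subset J\}$, which we may assume nonempty, and put $S:=\sum_{T\in\TT_J}t_T$.
For each $T\in\TT_J$ choose a wave packet $\varphi_T$ at $T$ with $\|\langle f;\varphi_T\rangle\|_X>\lambda/2$.

\subsection{The Hilbert space estimate}

\begin{lem}\label{lem:hilbert}
  For all $g\in L^2(\R;H)$,
  \[
    \sum_{T\in\TT_J}t_T\|\langle g;\varphi_T\rangle\|_H\lesssim S^{1/2}|J|^{1/2}\inf_J\M_2g.
  \]
\end{lem}

\begin{proof}
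  Let $c$ be the centre of $J$, let $Q(z):=1+(z-c)^2/|J|^2$, and set $\tilde\varphi_T:=t_TQ\varphi_T$.
  Then $|\tilde\varphi_T(z)|\lesssim\langle(z-x_T)/t_T\rangle^{-2}$.
  Multiplication by the polynomial $Q$ does not enlarge Fourier supports.

  Fix $T$, and consider those $T'\in\TT_J$ with $t_{T'}\le t_T$ and $\langle\tilde\varphi_T;\tilde\varphi_{T'}\rangle\ne0$.
  They satisfy $|\xi_T-\xi_{T'}|<2/t_{T'}$.
  For two of them, $T'\neq T''$ with $t_{T''}\le t_{T'}$, we thus have $|\xi_{T'}-\xi_{T''}|<4/t_{T''}$.
  By \eqref{eq:separated}, the intervals $B_{t_{T'}}(x_{T'})$ are pairwise disjoint.
  Hence
  \[
    \sum_{T'}|\langle\tilde\varphi_T;\tilde\varphi_{T'}\rangle|
    \lesssim\sum_{T'}t_{T'}\Big\langle\frac{x_{T'}-x_T}{t_T}\Big\rangle^{-2}
    \lesssim\int_\R\Big\langle\frac{z-x_T}{t_T}\Big\rangle^{-2}\dd z\lesssim t_T.
  \]
  It follows that $\|\sum_T\tilde\varphi_Te_T\|_{L^2(\R;H)}^2\lesssim S$ for any unit vectors $e_T\in H$.
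  For suitable $e_T$, the sum in the lemma is the inner product of $g/Q$ with $\sum_T\tilde\varphi_Te_T$.
  Finally $\|g/Q\|_{L^2(\R;H)}\lesssim|J|^{1/2}\inf_J\M_2g$.
\end{proof}

\subsection{Interpolation and counting}

Put $s:=q'$, and define $R$ by $R^{s-1}=8/\lambda$.
Since $x_T\in F$,
\[
  \big\|\langle f\1_{\{\|f\|>R\}};\varphi_T\rangle\big\|_X\le2R^{1-s}\M(\|f\|^s)(x_T)\le\lambda/4.
\]
Approximating $f\1_{\{\|f\|\le R\}}$ in $L^1$, we find a simple function $g=\sum_j\1_{U_j}v_j$, with disjoint sets $U_j$ and nonzero $v_j\in X$, such that
\[
  \|g\|_X\le\min(\|f\|_X,R)\ \text{ pointwise},\qquad
  \|\langle g;\varphi_T\rangle\|_X>\lambda/4\quad\forall T\in\TT_J.
\]
Define $\nu$ by $(1-\theta)s+\theta\nu=1$.
Then $2\nu-s=s-r_0(s-1)$, which is nonnegative because $q\ge r_0$.
Choose $G_j\in\mathcal F$ of norm at most $2$ with $G_j(\theta)=v_j/\|v_j\|_X$, and set
\[
  g_w:=\sum_j\1_{U_j}\|v_j\|_X^{(1-w)s+w\nu}G_j(w).
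\]
Then $g_\theta=g$, and for real $v$ we have the pointwise bounds
\[
  \|g_{iv}\|_Y\le2\|f\|_X^s,\qquad\|g_{1+iv}\|_H^2\le4R^{2\nu-s}\|f\|_X^s.
\]
The first gives $\|\langle g_{iv};\varphi_T\rangle\|_Y\le4$.
So \eqref{eq:calderon}, applied to $w\mapsto\langle g_w;\varphi_T\rangle$, shows that
\[
  \lambda^{r_0/2}\lesssim\int_\R\|\langle g_{1+iv};\varphi_T\rangle\|_H\,\dd\mu_\theta(v).
\]
Multiply by $t_T$ and sum over $\TT_J$.
As $J$ meets $F$, Lemma \ref{lem:hilbert} and the second pointwise bound give $\lambda^{r_0/2}S\lesssim(S|J|R^{2\nu-s})^{1/2}$.
Thus
\[
  S\lesssim\lambda^{-r_0}R^{s-r_0(s-1)}|J|=8^{-r_0}R^s|J|\lesssim\lambda^{-q}|J|,
\]
which is \eqref{eq:packing}.

To deduce (b), expand the $m$-th power and order each $m$-tuple of intervals by decreasing length.
If $I_{T_1}\cap\dots\cap I_{T_m}$ is nonempty, then $I_{T_{j+1}}\subset3I_{T_j}$ for each $j<m$, and the intersection has measure at most $|I_{T_m}|$.
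Summing over $T_m,\dots,T_2$ in turn with \eqref{eq:packing} gives
\[
  \int_\R\Big(\sum_{T\in\TT}\1_{I_T}\Big)^m\lesssim_m\lambda^{-q(m-1)}\sum_{T\in\TT}|I_T|.
\]
By \eqref{eq:A-max} and \eqref{eq:A-move}, each $I_T$ lies in the open set $\{\M f>\lambda/200\}$.
Applying \eqref{eq:packing} to the components of this set completes the proof of Proposition \ref{prop:cover}.\qed

\section{Variation along a ray}\label{sec:ray}

It remains to prove Proposition \ref{prop:ray}.
We replace $f$ by a function of size $O(\lambda)$, apply Lemma \ref{lem:averages} to that function, and estimate the error in total variation.
After modulating $f$ we may assume $\zeta=0$, and we abbreviate $A(y,t):=A(y,0,t)$.

\subsection{The ray as a family of dilations}

Substitute $\sigma=1/(40t)$.
Then $u_x(a\sigma,\sigma)$ is the value at $x$ of the multiplier $\chi(a-40t\eta)$ applied to $f$.
Considering $\eta>0$ and $\eta<0$ separately, we get
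\[
  u_x(a\sigma,\sigma)=P_-f(x)+K_tf(x),\qquad K_tg:=\pm\beta_t*P_\pm g,
\]
where $\pm$ is the sign of $a$ and $\hat\beta(\eta):=\chi(|a|-40|\eta|)$.
Furthermore
\begin{equation}\label{eq:derivative}
  t\partial_tK_tg=\psi_t*g,\qquad\hat\psi(\eta):=-40\eta\,\chi'(a-40\eta).
\end{equation}
The functions $\beta$ and $\psi$ are Schwartz uniformly in $a$, the function $\beta$ is even, and $\spt\hat\psi\subset[-\frac12,\frac12]$.
Lemma \ref{lem:averages} and the UMD property give
\begin{equation}\label{eq:global}
  \big\|\,\|t\mapsto K_tg\|_{V^r(\R_+)}\big\|_{L^m(\R)}\lesssim\|g\|_{L^m(\R;X)}.
\end{equation}

Define a stopping scale by
\[
  \tau(y):=\sup\big(\{1\}\cup\{t-|y-y'|:A(y',t)>16\lambda\}\big).
\]
This function is $1$-Lipschitz, at least $1$, and bounded by \eqref{eq:A-max}.
By construction and continuity of $A$,
\begin{equation}\label{eq:good}
  A(y,t)\le16\lambda\qquad\text{for }t\ge\tau(y).
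\end{equation}
If $x$ and $b$ are as in the proposition, then $\tau(x)\le1/b$.
Indeed, $t-|x-y'|>1/b$ implies $t>1/b$ and $|x-y'|<t$, so that $A(y',t)\le16A(x,t)\le16\lambda$ by \eqref{eq:A-move}.
It therefore suffices to find $W$ with the required $L^m$ bound such that
\begin{equation}\label{eq:ray-goal}
  \|t\mapsto K_tf(x)\|_{V^r([\tau(x),|I|])}\le W(x)\qquad\forall x\in I.
\end{equation}

\subsection{Smoothing at a variable scale}

Fix a real $\phi\in\Sch(\R)$ with $\int\phi=1$ and $\spt\hat\phi\subset[-\frac12,\frac12]$.
For a bounded $1$-Lipschitz function $\rho\ge1$ and almost every $y$, define
\begin{equation}\label{eq:kernel}
  k_\rho(y,z):=\frac{\partial}{\partial y}\int_{-\infty}^{(y-z)/\rho(y)}\phi
  =\frac{(1-\rho'(y)v)\,\phi(v)}{\rho(y)},\qquad v:=\frac{y-z}{\rho(y)},
\end{equation}
and
\[
  f_\rho(y):=\int_\R k_\rho(y,z)f(z)\,\dd z.
\]
The first expression in \eqref{eq:kernel} shows that $\int k_\rho(y,z)\,\dd y=1$ for every $z$.
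The second shows that $k_\rho(y,\cdot)$ is a bounded multiple of a wave packet at $(y,0,\rho(y))$, with Fourier support in $\{|\eta|\le1/(2\rho(y))\}$.
Hence $\|f_\rho(y)\|\lesssim A(y,\rho(y))$, and in particular $\|f_\tau\|_{L^\infty}\lesssim\lambda$ by \eqref{eq:good}.

\begin{lem}\label{lem:error}
  For all $x\in\R$ and $t\ge\tau(x)$,
  \[
    \|\psi_t*(f-f_\tau)(x)\|\lesssim\lambda\int_\R\frac{t\,\tau(y)}{(t+|x-y|)^3}\,\dd y.
  \]
\end{lem}

\begin{proof}
  Put $\rho:=\min(\tau,t)$ and $\omega(y):=\langle(x-y)/t\rangle$.
  The integrand above is comparable to $\tau(y)t^{-2}\omega(y)^{-3}$.
  We have
  \begin{equation}\label{eq:A-rho}
    A(y,\rho(y))\lesssim\lambda\,\omega(y)^4.
  \end{equation}
  This follows from \eqref{eq:good} if $\rho(y)=\tau(y)$, and from \eqref{eq:A-move} and $A(x,t)\le16\lambda$ if $\rho(y)=t$.

  Since $\int k_\rho(y,z)\,\dd y=1$, Fubini's theorem gives
  \[
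    \psi_t*(f-f_\rho)(x)=\int_\R\int_\R k_\rho(y,z)\big(\psi_t(x-z)-\psi_t(x-y)\big)f(z)\,\dd z\,\dd y.
  \]
  Fix $y$.
  As $\rho(y)\le t$, the function of $z$ multiplying $f(z)$ has Fourier support in $\{|\eta|\le1/\rho(y)\}$.
  With $v$ as in \eqref{eq:kernel} we have $|y-z|/t\le|v|$, so the mean value theorem gives
  \[
    |\psi_t(x-z)-\psi_t(x-y)|\lesssim\rho(y)t^{-2}\omega(y)^{-7}\langle v\rangle^8,
  \]
  while $|k_\rho(y,z)|\lesssim\rho(y)^{-1}\langle v\rangle^{-12}$.
  That function of $z$ is therefore $O(\rho(y)t^{-2}\omega(y)^{-7})$ times a wave packet at $(y,0,\rho(y))$.
  By \eqref{eq:A-rho}, the inner integral has norm $\lesssim\lambda\tau(y)t^{-2}\omega(y)^{-3}$, as required.

  It remains to estimate $\psi_t*(f_\rho-f_\tau)(x)$.
  The function $f_\rho-f_\tau$ vanishes on the open set $\{\tau<t\}$.
  Where $\tau(y)\ge t$, its norm is $\lesssim\lambda\omega(y)^4$ by \eqref{eq:A-rho}, and
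  \[
    |\psi_t(x-y)|\lesssim t^{-1}\omega(y)^{-7}\le\tau(y)t^{-2}\omega(y)^{-7}.
  \]
  So this term obeys the same bound.
\end{proof}

\subsection{Summing the errors}

Let $g:=\1_{3I}f_\tau$, so that $\|g\|_{L^m(\R;X)}\lesssim\lambda|I|^{1/m}$.
Suppose that $x\in I$ and $\tau(x)\le t\le|I|$.
For $y\notin3I$ we have $|x-y|\ge|I|$ and $\tau(y)\le2|x-y|$.
Such $y$ thus contribute $O(\lambda t/|I|)$ to the bound of Lemma \ref{lem:error}.
By the decay of $\psi$, also $\|\psi_t*(f_\tau-g)(x)\|\lesssim\lambda t/|I|$.
Integrating in $t$, we find
\begin{equation}\label{eq:total-error}
  \int_{\tau(x)}^{|I|}\|\psi_t*(f-g)(x)\|\,\frac{\dd t}{t}
  \lesssim\lambda+\lambda\int_{3I}\frac{\tau(y)\,\dd y}{(\tau(x)+|x-y|)^2}
  \lesssim\lambda\big(1+\Delta(x)\big),
\end{equation}
where
\[
  \Delta(x):=\int_{3I}\frac{\tau(y)\,\dd y}{(\tau(y)+|x-y|)^2}
\]
is a Marcinkiewicz integral.
The last step used $\tau(y)\le\tau(x)+|x-y|$.
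For nonnegative $h\in L^{m'}(\R)$,
\[
  \int_\R\Delta h\lesssim\int_{3I}\M h\lesssim|I|^{1/m}\|h\|_{L^{m'}},
\]
so $\|\Delta\|_{L^m}\lesssim|I|^{1/m}$.

By \eqref{eq:derivative}, the left side of \eqref{eq:total-error} bounds the total variation of $t\mapsto K_t(f-g)(x)$ on $[\tau(x),|I|]$.
Hence \eqref{eq:ray-goal} holds with
\[
  W(x):=\|t\mapsto K_tg(x)\|_{V^r(\R_+)}+C\lambda\big(1+\Delta(x)\big)
\]
for a suitable constant $C$, and \eqref{eq:global} gives $\|W\|_{L^m(I)}\lesssim\lambda|I|^{1/m}$.
This proves Proposition \ref{prop:ray}, and with it Theorem \ref{thm:main}.\qed

\begin{rmk}
  The UMD property entered only through the boundedness of $P_\pm$ on $L^m(\R;X)$ in \eqref{eq:global}.
  Theorem \ref{thm:main} therefore holds for every UMD space of the form $[Y,H]_{2/r_0}$, whether or not $Y$ is UMD.
\end{rmk}

\end{document}
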